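\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bmp}{\mathcal{BM}^+([0,1])}
\newcommand{\bmg}{\mathcal{BM}([0,1])}
\newcommand{\smooth}{C^{\infty}([0,1])}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}

\title[An elementary approach to the Kimura equation]{An elementary approach to measure solutions of the forward Kimura equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the degenerate Fokker--Planck equation for the frequency of an allele subject to selection and genetic drift. Chalub and Souza showed that it has a unique measure solution, which consists of a smooth density and two growing atoms at the endpoints, and which converges exponentially to a purely atomic state. We give a short and self-contained proof of this theorem. The backward operator is symmetric for its energy form without any boundary condition, and finite measures are continuous functionals on the energy space. As a result, one eigenfunction series yields the density, the atoms, uniqueness and the sharp rate of convergence. Neither singular Sturm--Liouville theory nor asymptotics of eigenfunctions or heat kernels are needed.
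\end{abstract}

\maketitle

\section{Introduction}

When two alleles compete in a finite population without mutation, one of them eventually disappears. In the diffusion approximation, the frequency of the first allele moves in the unit interval until it is trapped at an endpoint. Its law therefore acquires atoms, however smooth it was initially, and the forward Kolmogorov equation has to be solved among measures on the closed interval.

The equation in question is
\begin{equation}
\left\{
\begin{array}{ll}
\partial_tp=\partial_x^2(Fp)-\partial_x(Gp),&\quad x\in(0,1),\quad t>0,\\
p(0,\cdot)=p^0,&
\end{array}
\right.
\label{pde}
\end{equation}
where $F,G\in\smooth$ vanish at both endpoints, the zeros of $F$ are simple, and $F>0$ in $(0,1)$. The associated backward operator is
\[
Lf=Ff''+Gf',
\]
and the fixation probability $\psi$ is determined by $L\psi=0$, $\psi(0)=0$, $\psi(1)=1$. Writing $\pair{\mu}{f}=\int_{[0,1]}f\,\rd\mu$, one requires the conservation laws
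\begin{equation}
\pair{p(t)}{1}=\pair{p^0}{1}\quad\text{and}\quad\pair{p(t)}{\psi}=\pair{p^0}{\psi}.
\label{laws}
\end{equation}

The boundary theory of such diffusions goes back to Feller \cite{Feller}. In the neutral case, $F=x(1-x)$ and $G=0$, the interior density was expanded in Gegenbauer polynomials by Kimura \cite{Kimura}; for expansions that include the atoms, see \cite{MW,THJ,Chalub}. The general problem was solved by Chalub and Souza \cite{CS}. They construct the density by singular Sturm--Liouville theory in a weighted $L^2$ space, and identify it with the interior part of a weak solution by a Galerkin argument. They then find the boundary part among the distributions supported at the endpoints, and obtain the decay estimates from uniform Bessel approximations of the eigenfunctions. Epstein and Mazzeo \cite{EM}, who also allow mutation, derive regularity and large time behavior from a parametrix for the heat kernel; see also \cite{ChenStroock}. Danilkina, Souza and Chalub \cite{DSC} obtain the solution as a limit of uniformly parabolic problems, and take the well-posedness of the degenerate interior problem as known when they identify the limit.

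The purpose of this note is to give a simpler proof of the main theorem of \cite{CS}. Let $\bmg$ be the space of finite signed Borel measures on $[0,1]$, with the total variation norm. Let $\rho$ be the corresponding distance (the Radon metric), let $\bmp$ be the cone of nonnegative measures, and put $\rb^+=(0,\infty)$.

\begin{thm}[Chalub and Souza]
\label{main}
For every $p^0\in\bmp$, problem \eqref{pde} has exactly one weak solution in the sense of Definition~\ref{weak}. It belongs to $L^\infty([0,\infty);\bmp)$, satisfies \eqref{laws}, and has the form
\[
p(t)=q(t,x)\,\rd x+a(t)\delta_0+b(t)\delta_1,\qquad t>0.
\]
Here $q\in C^\infty(\rb^+;\smooth)$ is a classical solution of the equation, and $a,b\in C([0,\infty))\cap C^\infty(\rb^+)$ are nondecreasing. Thus $p\in C^\infty(\rb^+;\bmp)\cap C^\infty(\rb^+;C^\infty((0,1)))$. As $t\to\infty$, the density $q$ tends to zero uniformly,
\[
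a(t)\to a^\infty:=\pair{p^0}{1-\psi},\qquad b(t)\to b^\infty:=\pair{p^0}{\psi},
\]
and $p(t)\to p^\infty:=a^\infty\delta_0+b^\infty\delta_1$ in the Radon metric, all at an exponential rate.
\end{thm}

The simplification comes from a change of Hilbert space. The weighted $L^2$ space does not see the endpoints, and it contains neither of the conserved functions $1$ and $\psi$. We use instead the energy form $E(f,g)=\int_0^1f'g'/\psi'\,\rd x$. Every smooth function is then a \emph{uniformly} convergent series in $1$, $\psi$ and the Dirichlet eigenfunctions of $L$. Such a series can be integrated term by term against any measure, and this gives uniqueness together with the formula
\[
\pair{p(t)}{f}=\pair{p^\infty}{f}+E(v(t),f),
\]
where $v$ is an explicit decaying solution of $\partial_tv=Lv$. One integration by parts produces the density, and its boundary terms produce the atoms. The bounds needed to differentiate the series come from the Cauchy--Schwarz inequality and a one-step induction. The most advanced tool used is the spectral theorem for compact self-adjoint operators.

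\begin{rmk}
The ingredients have precedents. Posing a Sturm--Liouville problem in its energy space is known as left-definite theory \cite{LW}. For the neutral operator, the Sobolev orthogonality of the eigenfunctions was found by Kwon and Littlejohn; see Bruder and Littlejohn \cite{BL}. Also in the neutral case, moments are used in \cite{THJ} to determine the solution with its atoms. Bounding the sum of the inverse eigenvalues by a trace is classical for strings \cite{KK}. Finally, $v$ is a second primitive of $p^\infty-p$, as in Dupire's equation for option prices \cite{Dupire}; the first primitive is the basis of the numerical method in \cite{DLY}. What is offered here is their combination into a complete proof of Theorem~\ref{main}.
\end{rmk}

Section~\ref{prelim} introduces the eigenfunctions and solves the backward equation. Section~\ref{duality} shows that every weak solution is dual to the backward evolution. The solution is constructed in Section~\ref{existence}, and its convergence is proved in Section~\ref{largetime}, where we also recover the finer decay estimates of \cite{CS}. Two short proofs are placed in the appendix.

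\section{Preliminaries}
\label{prelim}

Constants $C$ and $C_k$ depend only on $F$, $G$ and the index shown, and may change from line to line. By hypothesis, $F=x(1-x)\Psi$ and $G=F\,\Xi$, with $\Psi,\Xi\in\smooth$ and $\Psi>0$ on $[0,1]$. Hence $\psi'$ is a positive multiple of $\exp(-\int_0^x\Xi)$. Set
\[
m=\frac1{\psi'},\qquad \omega=\frac mF,\qquad E(f,g)=\int_0^1mf'g'\,\rd x.
\]
The function $m$ is smooth and positive on $[0,1]$, and $(mf')'=\omega Lf$. For $f,g\in\smooth$, integration by parts gives
\begin{equation}
E(f,g)=\big[mf'g\big]_0^1-\int_0^1\omega\,(Lf)\,g\,\rd x.
\label{green}
\end{equation}
Since $Lf$ and $Lg$ vanish at the endpoints, whatever the boundary values of $f$ and $g$, it follows that
\begin{equation}
E(f,Lg)=-\int_0^1\omega\,(Lf)(Lg)\,\rd x=E(Lf,g).
\label{sym}
\end{equation}

Let $H$ be the Sobolev space $H^1_0(0,1)$, with inner product $E$ and norm $\|\cdot\|$. Recall that $\|f\|_\infty\leq C\|f\|$ for $f\in H$. The next lemma is proved in Appendix~\ref{ap:basis}.

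\begin{lem}
\label{basis}
The space $H$ has an orthonormal basis of functions $\varphi_j\in\smooth$, $j\geq0$, with $L\varphi_j=-\lambda_j\varphi_j$ and $0<\lambda_0\leq\lambda_1\leq\cdots$, such that
\[
\sum_j\lambda_j^{-1}<\infty\qquad\text{and}\qquad\|\varphi_j\|_{C^k([0,1])}\leq C_k\lambda_j^k,\quad k\geq0.
\]
\end{lem}

For fixed $n\geq0$ and $\tau>0$ we have $\lambda^n\re^{-\lambda\tau}=O(\lambda^{-1})$, and so $\sum_j\lambda_j^n\re^{-\lambda_j\tau}<\infty$. Consequently, any series
\begin{equation}
\sum_j\gamma_j\re^{-\lambda_jt}\varphi_j(x),\qquad \sup_j|\gamma_j|<\infty,
\label{series}
\end{equation}
converges uniformly on $[\tau,\infty)\times[0,1]$ with all its derivatives. Its sum is smooth on $\rb^+\times[0,1]$, vanishes at the endpoints, and solves the backward equation $\partial_tu=Lu$.

For $f\in\smooth$ and $t\geq0$, define
\begin{equation}
S_tf=\bar f+\sum_jE(f,\varphi_j)\re^{-\lambda_jt}\varphi_j,\qquad\text{where}\quad\bar f=f(0)(1-\psi)+f(1)\psi.
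\label{backward}
\end{equation}
By \eqref{green}, $E(\bar f,\varphi_j)=0$. In particular, $S_t1=1$ and $S_t\psi=\psi$.

\begin{prop}
\label{maxprin}
The series \eqref{backward} converges uniformly on $[0,\infty)\times[0,1]$, and $S_0f=f$. If $f\geq0$, then $S_tf\geq0$.
\end{prop}

\begin{proof}
At $t=0$, the sum over $j$ is the orthonormal expansion of $f-\bar f\in H$. The $H$-norms of its tails can only decrease with $t$, which gives the first two claims. Now let $f\geq0$ and $\eps,T>0$, and put $u(t,x)=S_tf(x)$. We have $u=f$ when $t=0$ and when $x\in\{0,1\}$. A negative minimum of $u+\eps t$ on $[0,T]\times[0,1]$ would thus lie at a point with $t>0$ and $0<x<1$. There $\partial_tu\leq-\eps$ and $Lu\geq0$, contradicting $\partial_tu=Lu$. Let $\eps\to0$.
\end{proof}

\section{Weak solutions and duality}
\label{duality}

We use the notion of solution introduced in \cite{CS}, in which the test functions need not vanish at the endpoints.

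\begin{defi}
\label{weak}
A family $p\in L^\infty([0,\infty);\bmg)$ is a weak solution of \eqref{pde} if
\[
\int_0^\infty\pair{p(t)}{\partial_t\phi(t,\cdot)+L\phi(t,\cdot)}\,\rd t+\pair{p^0}{\phi(0,\cdot)}=0
\]
for all $\phi\in C_c^\infty([0,\infty)\times[0,1])$.
\end{defi}

Only weak-$*$ measurability in $t$ is assumed, and families that agree for almost every $t$ are identified.

\begin{prop}[Duality]
\label{dual}
If $p$ is a weak solution then, for all $t$ outside a null set,
\begin{equation}
\pair{p(t)}{f}=\pair{p^0}{S_tf}\qquad\text{for every }f\in\smooth.
\label{dualeq}
\end{equation}
Hence there is at most one weak solution, and it satisfies \eqref{laws}.
\end{prop}

\begin{proof}
Suppose that $g\in\smooth$ and $Lg=-\lambda g$. The test function $\phi=\zeta(t)\re^{\lambda t}g(x)$, with $\zeta\in C_c^\infty([0,\infty))$, gives
\[
\int_0^\infty\zeta'(t)\left[\re^{\lambda t}\pair{p(t)}{g}-\pair{p^0}{g}\right]\rd t=0.
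\]
As $\zeta'$ is an arbitrary element of $C_c^\infty([0,\infty))$, the bracket vanishes almost everywhere. Thus \eqref{dualeq} holds, outside a single null set, for the countably many functions $1,\psi,\varphi_0,\varphi_1,\dots$. For general $f$, integrate the uniformly convergent series for $S_0f=f$ against $p(t)$, and the one for $S_tf$ against $p^0$. Uniqueness follows because smooth functions are dense in $C([0,1])$, and \eqref{laws} is the case $f=1,\psi$.
\end{proof}

\section{Existence and uniqueness}
\label{existence}

Write $p^0=q^0+a^0\delta_0+b^0\delta_1$, where $q^0$ is the restriction of $p^0$ to $(0,1)$, and let $M$ be the mass of $q^0$. Define
\begin{equation}
v(t,x)=\sum_jc_j\re^{-\lambda_jt}\varphi_j(x),\qquad c_j=\pair{p^0}{\varphi_j}=\pair{q^0}{\varphi_j}.
\label{potential}
\end{equation}
Since $|c_j|\leq CM$, this is a series of the form \eqref{series}.

\begin{thm}[Existence and uniqueness]
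\label{exist}
The unique weak solution of \eqref{pde} is $p(t)=q(t,x)\,\rd x+a(t)\delta_0+b(t)\delta_1$, where, for $t>0$,
\begin{equation}
q=-\partial_x(m\,\partial_xv),\qquad a(t)=a^\infty-m(0)\partial_xv(t,0),\qquad b(t)=b^\infty+m(1)\partial_xv(t,1).
\label{solution}
\end{equation}
These functions are nonnegative, and smooth for $t>0$ and $0\leq x\leq1$. The density $q$ solves the equation classically and tends weakly to $q^0$ as $t\to0$, and
\begin{equation}
a(t)=a^0+\Psi(0)\int_0^tq(s,0)\,\rd s,\qquad b(t)=b^0+\Psi(1)\int_0^tq(s,1)\,\rd s.
\label{atoms}
\end{equation}
\end{thm}

\begin{proof}
Define $p$ by \eqref{solution}. Smoothness is inherited from $v$. For $f\in\smooth$ and $t>0$, we have
\begin{equation}
\pair{p(t)}{f}=\pair{p^\infty}{f}+E(v(t),f)=\pair{p^0}{S_tf}.
\label{key}
\end{equation}
The first equality is \eqref{green}. The second follows on comparing \eqref{potential} with \eqref{backward}, since $\pair{p^\infty}{f}=\pair{p^0}{\bar f}$. By \eqref{key} and Proposition~\ref{maxprin}, $p(t)$ is a nonnegative measure with the same mass as $p^0$, and $p(t)\to p^0$ weakly as $t\to0$. In particular, $q,a,b\geq0$.

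Next, \eqref{key}, \eqref{sym} and $\pair{p^\infty}{Lf}=0$ give
\[
\pair{\partial_tp}{f}=E(Lv,f)=E(v,Lf)=\pair{p}{Lf}.
\]
Taking $f$ supported in $(0,1)$ shows that $q$ is a classical solution. For a test function $\phi$, the same identity shows that $t\mapsto\pair{p(t)}{\phi(t,\cdot)}$ has the bounded derivative $\pair{p}{\partial_t\phi+L\phi}$ on $\rb^+$. This function vanishes for large $t$ and tends to $\pair{p^0}{\phi(0,\cdot)}$ as $t\to0$. So $p$ is a weak solution, and by Proposition~\ref{dual} it is the only one.

It remains to examine the atoms. Differentiating $\partial_tv=Lv=-Fq/m$ in $x$ at the endpoints, where $F$ vanishes, we obtain
\[
a'(t)=\Psi(0)q(t,0),\qquad b'(t)=\Psi(1)q(t,1).
\]
Replacing $p^0$ by $q^0$ leaves $v$ unchanged and lowers $a^\infty$ by $a^0$. The nonnegativity already proved, applied to this datum, gives $a(t)\geq a^0$. On the other hand, for every $n$,
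\[
\limsup_{t\to0}a(t)\leq\lim_{t\to0}\pair{p(t)}{(1-x)^n}=\pair{p^0}{(1-x)^n},
\]
and the right side tends to $a^0$ as $n\to\infty$. Thus $a(t)\to a^0$ as $t\to0$. The same argument with $x^n$ gives $b(t)\to b^0$. This proves \eqref{atoms}, and also that $q(t,x)\,\rd x\to q^0$ weakly.
\end{proof}

\begin{rmk}
If $M=0$, then $a$ and $b$ are constant. If $M>0$, they are strictly increasing. Indeed, they are nondecreasing by \eqref{atoms}, real analytic on $\rb^+$ because their series converge locally uniformly for $\operatorname{Re}t>0$, and nonconstant because their limits (see Theorem~\ref{decay}) satisfy $a^\infty>a^0$ and $b^\infty>b^0$.
\end{rmk}

\section{Large time behavior}
\label{largetime}

The decay can now be read from \eqref{solution}. We write $\|\cdot\|_1$ for the norm of $L^1(0,1)$.

\begin{thm}[Exponential convergence]
\label{decay}
For $t\geq1$ and $k\geq0$, we have $\|q(t,\cdot)\|_{C^k([0,1])}\leq C_kM\re^{-\lambda_0t}$. The functions $a$ and $b$ increase to $a^\infty$ and $b^\infty$ and, for all $t>0$,
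\[
\rho(p(t),p^\infty)=2\|q(t,\cdot)\|_1\leq CM\re^{-\lambda_0t}.
\]
\end{thm}

\begin{proof}
For $t\geq1$, Lemma~\ref{basis} gives
\[
\|v(t,\cdot)\|_{C^k([0,1])}\leq C_kM\re^{-\lambda_0t}\sum_j\lambda_j^k\re^{-(\lambda_j-\lambda_0)},
\]
and the sum is finite. By \eqref{solution}, this proves the bound on $q$ and the convergence of $a$ and $b$, which is monotone by \eqref{atoms}. Since $p(t)$ and $p^\infty$ have the same mass,
\[
\rho(p(t),p^\infty)=\|q(t,\cdot)\|_1+(a^\infty-a(t))+(b^\infty-b(t))=2\|q(t,\cdot)\|_1.
\]
For $t\geq1$ we use the bound on $q$. For $t\leq1$ we use $\|q(t,\cdot)\|_1\leq M$, which holds because mass is conserved, $a\geq a^0$ and $b\geq b^0$.
\end{proof}

Proposition~\ref{dual} and Theorems~\ref{exist} and~\ref{decay} together contain every assertion of Theorem~\ref{main}.

Two finer estimates are given in \cite[Proposition~4 and Theorem~3]{CS}. They are not needed for Theorem~\ref{main}, but they too can be proved without asymptotic analysis, as we show in Appendix~\ref{ap:fine}. Put $I_j=\int_0^1\omega\varphi_j\,\rd x$.

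\begin{prop}
\label{fine}
We have
\[
\lim_{t\to\infty}\re^{\lambda_0t}\|q(t,\cdot)\|_1=\lambda_0c_0I_0,
\]
and this limit is positive whenever $M>0$, so the rate $\lambda_0$ is sharp. Moreover, for every $s>0$, the sum $A_s=\sum_j\lambda_j^{1-s}I_j^2$ is finite, and
\[
\|q(t,\cdot)\|_1\leq\Big(A_s\sum_j\lambda_j^{1+s}c_j^2\Big)^{1/2}\re^{-\lambda_0t},\qquad t>0.
\]
\end{prop}

\begin{rmk}
The normalized eigenfunctions of \cite{CS} are $(\lambda_jm)^{1/2}\varphi_j$. In the notation of that paper, the limit above is $C_\infty$, and the factor in front of $\re^{-\lambda_0t}$ is $C_{0,s}\|w^0\|_s$.
\end{rmk}

\appendix

\section{Postponed proofs}

\subsection{Construction of the eigenfunctions}
\label{ap:basis}

\begin{proof}[Proof of Lemma~\ref{basis}]
For $f\in H$, the Cauchy--Schwarz inequality between $x$ and the nearest endpoint gives $f(x)^2\leq C\min(x,1-x)\|f\|^2$. Therefore
\begin{equation}
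\omega(x)f(x)^2\leq C\|f\|^2,\qquad0<x<1.
\label{pointwise}
\end{equation}
It follows that $E(Kf,g)=\int_0^1\omega fg\,\rd x$ defines a bounded self-adjoint operator $K$ on $H$, with $E(Kf,f)>0$ for $f\neq0$. Let $(e_j)$ be any orthonormal basis of $H$. By \eqref{pointwise} and Bessel's inequality, applied to the functional $f\mapsto\omega(x)^{1/2}f(x)$, we have $\sum_j\omega(x)e_j(x)^2\leq C$. Integration in $x$ yields
\[
\sum_jE(Ke_j,e_j)\leq C.
\]
Thus $K$ is positive with finite trace, and hence compact. The spectral theorem provides an orthonormal basis with $K\varphi_j=\lambda_j^{-1}\varphi_j$ and $0<\lambda_0\leq\lambda_1\leq\cdots$. Taking $e_j=\varphi_j$ gives $\sum_j\lambda_j^{-1}\leq C$.

Fix $j$ and drop it from the notation. We already know that $\|\varphi\|_\infty\leq C$. The eigenvalue equation says that $(m\varphi')'=-\lambda\omega\varphi$ in the sense of distributions. By \eqref{pointwise}, $|\omega\varphi|\leq C\omega^{1/2}$, which is integrable. Hence $\varphi\in C^1([0,1])$. By Rolle's theorem $\varphi'$ has a zero $\xi$, and so
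\begin{equation}
\varphi'(x)=-\frac{\lambda}{m(x)}\int_\xi^x\omega\varphi\,\rd y.
\label{integral}
\end{equation}
This gives $\|\varphi\|_{C^1}\leq C\lambda$. Since $\varphi(0)=\varphi(1)=0$, we also have
\[
\omega(x)\varphi(x)=\frac{m(x)}{\Psi(x)}\left(\frac{\varphi(x)}x+\frac{\varphi(x)}{1-x}\right)
=\frac{m(x)}{\Psi(x)}\int_0^1\big[\varphi'(sx)-\varphi'(1-s+sx)\big]\,\rd s.
\]
If $\varphi\in C^k([0,1])$ with $k\geq1$, this shows that $\omega\varphi\in C^{k-1}([0,1])$, with norm at most $C_k\|\varphi\|_{C^k}$. Then \eqref{integral} gives $\varphi\in C^{k+1}([0,1])$ and $\|\varphi\|_{C^{k+1}}\leq C_k\lambda\|\varphi\|_{C^k}$. The lemma follows by induction on $k$.
\end{proof}

\subsection{The finer decay estimates}
\label{ap:fine}

\begin{proof}[Proof of Proposition~\ref{fine}]
By \eqref{solution}, $q=\sum_j\lambda_jc_j\re^{-\lambda_jt}\omega\varphi_j$. As $q\geq0$, we obtain
\begin{equation}
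\|q(t,\cdot)\|_1=\sum_j\lambda_jc_jI_j\re^{-\lambda_jt},
\label{mass}
\end{equation}
where $c_j$ and $I_j$ are bounded. For two eigenfunctions $\varphi,\tilde\varphi$ with the same eigenvalue, $m(\varphi'\tilde\varphi-\varphi\tilde\varphi')$ is constant and vanishes at $0$, so they are proportional. Hence $\lambda_1>\lambda_0$, and the limit follows from \eqref{mass}.

Equality in $\lambda_0\int_0^1\omega f^2\,\rd x\leq\|f\|^2$ holds exactly for the multiples of $\varphi_0$. It holds for $|\varphi_0|$, so $\varphi_0$ does not change sign. An interior zero would then be a double zero, which uniqueness for the differential equation excludes. Thus $c_0I_0>0$ when $M>0$.

The last inequality of the proposition is the Cauchy--Schwarz inequality applied to \eqref{mass}. To see that $A_s<\infty$, let $n\geq2$ and $J=[2^{-n},1-2^{-n}]$. The functions $\lambda_j^{1/2}\varphi_j$ are orthonormal in $L^2(\omega\,\rd x)$. By \eqref{pointwise}, the functional $f\mapsto\int_{(0,1)\setminus J}\omega f\,\rd x$ has norm at most $C2^{-n/2}$ on $H$. Bessel's inequality in these two spaces gives
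\[
\sum_j\lambda_j\Big(\int_J\omega\varphi_j\,\rd x\Big)^2\leq\int_J\omega\,\rd x\leq Cn,\qquad
\sum_j\Big(\int_{(0,1)\setminus J}\omega\varphi_j\,\rd x\Big)^2\leq C2^{-n}.
\]
Therefore $\sum_{\lambda_j\leq2^n}\lambda_jI_j^2\leq Cn$. The terms with $2^{n-1}<\lambda_j\leq2^n$ thus contribute at most $Cn2^{-s(n-1)}$ to $A_s$. This is summable in $n$, and only finitely many terms have $\lambda_j\leq2$.
\end{proof}

\end{document}
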